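\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\dbars}{\bar{\partial}^{*}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\Hs}{\mathcal{H}}
\DeclareMathOperator{\dom}{dom}
\numberwithin{equation}{section}

\begin{document}

\title[Compactness on an intersection: a short proof]{A short proof of compactness of the $\dbar$-Neumann operator on the intersection of two domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{Mathematics Subject Classification}: 32W05, 35N15}
\keywords{$\dbar$-Neumann operator, compactness, intersections of pseudoconvex domains, Lipschitz domains}

\begin{abstract}
Ayy\"ur\"u and Straube showed that compactness of the $\dbar$-Neumann operator on $(0,n-1)$-forms passes from two smooth bounded pseudoconvex domains in $\C^n$ to their intersection, provided the intersection is transverse and connected. We give a short proof, based on orthogonal projection and on extension of $W^1$ functions. The proof needs neither smoothness nor transversality: it is enough that the intersection be a Lipschitz domain.
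\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a bounded pseudoconvex domain in $\C^n$, $n\geq 2$. We write $\leb^2_{(0,q)}(D)$ for the Hilbert space of $(0,q)$-forms with square integrable coefficients, where the forms $d\bar z_J$, $J$ increasing, are taken to be pointwise orthonormal. The operator $\dbar$ has its maximal domain, and $\dbars$ is its Hilbert space adjoint. For $1\leq q\leq n$, H\"ormander's estimates \cite{Ho} show that $\dbar\dbars+\dbars\dbar$ has a bounded inverse on $\leb^2_{(0,q)}(D)$, the $\dbar$-Neumann operator $N_q^D$. On smooth domains, compactness of this operator yields regularity in Sobolev spaces \cite{KN}. Further consequences are surveyed in \cite{FS,St}.

It is natural to ask whether compactness on two domains $\Omega_1$ and $\Omega_2$ is inherited by $\Omega_1\cap\Omega_2$. Catlin's sufficient condition, Property $(P)$, is inherited, but it is not necessary for compactness, as a recent example for $N_1$ in $\C^3$ shows \cite{WYZ}. Ayy\"ur\"u and Straube \cite{AS} gave an affirmative answer for $q=n-1$ when the domains are smooth and meet transversely. \c{C}elik and Zeytuncu \cite{CZ} later treated certain non-transverse configurations in which a smooth cutoff function is available.

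The proof in \cite{AS} produces a compact solution operator for $\dbar$ by splitting a closed form on the intersection into closed forms on $\Omega_1$ and $\Omega_2$. The splitting starts from a partition of unity, built in a tubular neighborhood of $b\Omega_1\cap b\Omega_2$, whose gradient blows up along that manifold. The resulting error is removed by solving a Dirichlet problem on $\Omega_1\cup\Omega_2$, and it is controlled by Hardy's inequality.

In this note we dispense with that construction. We extend a form on the intersection by zero and project it orthogonally onto the closed forms on each $\Omega_j$. The two projections control the form, up to a compact term, because the complement of the intersection is the union of the two complements. The only geometric input is that $W^1$ functions extend across a Lipschitz boundary.

The idea of exploiting ellipticity in top degree is taken from \cite{AS}, and for closed forms our estimate \eqref{key} is dual to their splitting. Sobolev extension from the complement is a familiar tool for $\dbar$ on Lipschitz domains and annuli; see for instance \cite{CS,CLS}.

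\section{The operator $N_{n-1}$ on the intersection of two domains}

Denote by $\Hs(D)$ the space $\dom(\dbar)\cap\dom(\dbars)\subset\leb^2_{(0,n-1)}(D)$ with the graph norm $(\|u\|^2+\|\dbar u\|^2+\|\dbars u\|^2)^{1/2}$. Let $\|\cdot\|_1$ be the norm of the Sobolev space $W^1(\C^n)$, and let $W^1_0(D)$ be the closure of $C_0^\infty(D)$ in that space. Elements of $W^1_0(D)$ and their gradients vanish almost everywhere off $D$. We use two textbook facts.

\begin{itemize}
\item[(A)] For a bounded pseudoconvex domain $D$, the operator $N_{n-1}^D$ is compact if and only if the inclusion $\Hs(D)\to\leb^2_{(0,n-1)}(D)$ is compact (\cite{St}, Proposition 4.2).

\item[(B)] Let $\Omega$ be a bounded Lipschitz domain, and put $\Omega^+=\C^n\setminus\overline{\Omega}$. For every $f\in W^1(\C^n)$ there is $g\in W^1_0(\Omega)$ with
\[
\|f-g\|_1\leq C_\Omega\|f\|_{W^1(\Omega^+)}.
\]
\end{itemize}
In (B), one subtracts from $f$ a Sobolev extension of $f|_{\Omega^+}$ (\cite{Stein}, Chapter VI, Theorem 5). The difference vanishes off $\Omega$, and so lies in $W^1_0(\Omega)$ (\cite{AF}, Theorem 5.29). The appendix recalls the direct proof by reflection.

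\begin{theorem}\label{main}
Suppose that the intersection $\Omega$ of two bounded pseudoconvex domains $\Omega_1,\Omega_2\subset\C^n$ is a Lipschitz domain. Then compactness of $N_{n-1}^{\Omega_1}$ and $N_{n-1}^{\Omega_2}$ implies compactness of $N_{n-1}^{\Omega}$.
\end{theorem}

This contains the theorem of \cite{AS}, because a transverse intersection of smooth domains is Lipschitz. Indeed, at a point of $b\Omega_1\cap b\Omega_2$, some direction points strictly into both domains. Take it as the $t$-axis of real coordinates $(x,t)$. Then locally $\Omega_j=\{t>\psi_j(x)\}$ with $\psi_j$ smooth, and $\Omega=\{t>\max(\psi_1(x),\psi_2(x))\}$. At all other boundary points $\Omega$ is smooth.

\begin{proof}[Proof of Theorem \ref{main}]
We identify a $(0,n)$-form with its coefficient. Square integrable forms are extended by zero to $\C^n$, but $\dbar$ and $\dbars$ are always taken on the domain in question. The formal adjoint $\vartheta$ of $\dbar$ sends a $(0,n)$-form $g$ to a $(0,n-1)$-form with coefficients $\pm\partial g/\partial z_k$, $1\leq k\leq n$. Fix a ball $B$ containing $\Omega_1\cup\Omega_2$. Integration by parts and Poincar\'e's inequality give
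\begin{equation}\label{elliptic}
\|\vartheta g\|=\tfrac12\|\nabla g\|\simeq\|g\|_1,\qquad g\in W^1_0(B).
\end{equation}
Hence $\vartheta W^1_0(\Omega_j)$ is closed in $\leb^2_{(0,n-1)}(\Omega_j)$. By the definition of weak derivatives, its orthogonal complement is $\ker(\dbar)$. Let $P_j$ be the orthogonal projection onto this kernel. Every $u\in\Hs(\Omega)$ then has two decompositions,
\[
u=P_1u+\vartheta g_1=P_2u+\vartheta g_2,\qquad g_j\in W^1_0(\Omega_j).
\]

Off $\Omega_1$, the function $g_1$ vanishes. Off $\Omega_2$, it equals $g_1-g_2$. The same holds for the gradients, and every point of $\Omega^+$ lies off $\Omega_1$ or off $\Omega_2$. Therefore, by \eqref{elliptic},
\[
\|g_1\|_{W^1(\Omega^+)}\leq\|g_1-g_2\|_1\lesssim\|\vartheta(g_1-g_2)\|=\|P_1u-P_2u\|.
\]
Applying (B) to $g_1$, we obtain $g\in W^1_0(\Omega)$ with
\[
\|u-\vartheta g\|\leq\|P_1u\|+\|\vartheta(g_1-g)\|\lesssim\|P_1u\|+\|P_2u\|.
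\]
In particular, $\|g\|_1\lesssim\|\vartheta g\|\lesssim\|u\|$. Since $\|u\|^2=(u,u-\vartheta g)+(\dbar u,g)$, it follows that
\begin{equation}\label{key}
\|u\|\lesssim\|P_1u\|+\|P_2u\|+\|\dbar u\|_{W^{-1}(\Omega)},\qquad u\in\Hs(\Omega),
\end{equation}
where $W^{-1}(\Omega)$ is the dual of $W^1_0(\Omega)$.

It remains to see that the three operators on the right of \eqref{key} are compact on $\Hs(\Omega)$. For $\dbar:\Hs(\Omega)\to W^{-1}(\Omega)$, this is Rellich's lemma. For $P_j$, let $v$ be a $(0,n-2)$-form in $\dom(\dbar)$ on $\Omega_j$. Then $\dbar v$ is $\dbar$-closed, and $v|_\Omega$ is in $\dom(\dbar)$ on $\Omega$, so
\[
(P_ju,\dbar v)_{\Omega_j}=(u,\dbar v)_{\Omega}=(\dbars u,v)_{\Omega}.
\]
Thus $P_ju\in\dom(\dbars)$ on $\Omega_j$, and $\dbars P_ju$ is the zero extension of $\dbars u$. Since also $\dbar P_ju=0$, the map $P_j:\Hs(\Omega)\to\Hs(\Omega_j)$ is bounded. By the hypothesis and (A), it is compact as a map into $\leb^2_{(0,n-1)}(\Omega_j)$.

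Now apply \eqref{key} to differences: every bounded sequence in $\Hs(\Omega)$ has a subsequence that is Cauchy in $\leb^2_{(0,n-1)}(\Omega)$. As $\Omega$ is pseudoconvex, (A) shows that $N_{n-1}^\Omega$ is compact.
\end{proof}

\emph{Remark}: The same proof works for finitely many domains $\Omega_1,\dots,\Omega_m$ whose intersection is a Lipschitz domain, since then $\|g_1\|_{W^1(\Omega^+)}\leq\sum_j\|g_1-g_j\|_1$. The form level matters in \eqref{elliptic}: below top degree, $\vartheta$ does not control the full gradient. The argument therefore gives no information about $N_q$ for $q<n-1$.

\section{Appendix}

For the reader's convenience, here is the classical reflection argument for (B). By density, it suffices to construct $g$, linearly in $f$, for $f\in C_0^\infty(\C^n)$.

Each point of $b\Omega$ has a neighborhood $U$ in which $\Omega$ is given by $t>\psi(x)$, in suitable orthonormal coordinates, with $\psi$ Lipschitz on $\R^{2n-1}$. The Lipschitz involution $R(x,t)=(x,2\psi(x)-t)$ fixes the graph of $\psi$ and interchanges its two sides. Replacing $U$ by $U\cap R(U)$, we arrange that $R(U)=U$. Finitely many such sets, together with $\Omega$ and $\Omega^+$, cover $\C^n$. Using a fixed smooth partition of unity, we may assume that $f$ is supported in one member of this cover.

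If that member is $\Omega$, take $g=f$. If it is $\Omega^+$, take $g=0$. If it is $U$, take $g=f-f\circ R$ on $\Omega\cap U$ and $g=0$ elsewhere. This function is Lipschitz and vanishes off $\Omega$, so it belongs to $W^1_0(\Omega)$. Moreover, $f-g$ is supported in $U$, and it equals $f$ on $\Omega^+\cap U$ and $f\circ R$ on $\Omega\cap U$. Since $R$ preserves volume and maps $\Omega\cap U$ onto $\Omega^+\cap U$, the chain rule gives $\|f-g\|_1\lesssim\|f\|_{W^1(\Omega^+)}$.

\begin{thebibliography}{99}

\bibitem{AF} R.~A. Adams and J.~J.~F. Fournier, \emph{Sobolev Spaces}, 2nd ed., Academic Press, 2003.

\bibitem{AS} M.~Ayy\"ur\"u and E.~J. Straube, Compactness of the $\dbar$-Neumann operator on the intersection of two domains, in \emph{Analysis and Geometry}, Springer Proc. Math. Stat. 127, Springer, 2015; arXiv:1408.6134.

\bibitem{CZ} M.~\c{C}elik and Y.~E. Zeytuncu, Analysis on the intersection of pseudoconvex domains, in \emph{Analysis and Geometry in Several Complex Variables}, Contemp. Math. 681, Amer. Math. Soc., 2017; arXiv:1601.08072.

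\bibitem{CLS} D.~Chakrabarti, C.~Laurent-Thi\'ebaut, and M.-C. Shaw, On the $L^2$-Dolbeault cohomology of annuli, \emph{Indiana Univ. Math. J.} 67 (2018); arXiv:1602.03896.

\bibitem{CS} D.~Chakrabarti and M.-C. Shaw, $L^2$ Serre duality on domains in complex manifolds and applications, \emph{Trans. Amer. Math. Soc.} 364 (2012); arXiv:1006.3117.

\bibitem{FS} S.~Fu and E.~J. Straube, Compactness in the $\dbar$-Neumann problem, in \emph{Complex Analysis and Geometry (Columbus, OH, 1999)}, de Gruyter, 2001; arXiv:math/9912122.

\bibitem{Ho} L.~H\"ormander, $L^2$ estimates and existence theorems for the $\dbar$ operator, \emph{Acta Math.} 113 (1965), 89--152.

\bibitem{KN} J.~J. Kohn and L.~Nirenberg, Non-coercive boundary value problems, \emph{Comm. Pure Appl. Math.} 18 (1965), 443--492.

\bibitem{Stein} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

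\bibitem{St} E.~J. Straube, \emph{Lectures on the $\leb^2$-Sobolev Theory of the $\dbar$-Neumann Problem}, ESI Lectures in Mathematics and Physics, European Mathematical Society, 2010.

\bibitem{WYZ} Q.~Wang, Y.~Yuan, and X.~Zhang, Analytic discs and compactness of the $\dbar$-Neumann operator, preprint, 2026; arXiv:2609.01561.

\end{thebibliography}

\end{document}
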